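\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{{\rm Spec}\,}

\begin{document}

\title[Fano threefolds and dense rational points]{Fano threefolds over a finite field of large characteristic have dense rational points over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth Fano variety over a finite field $k$. By H. Esnault's theorem \cite{Es}, $X$ has a $k$-point. Over the function field of a curve over $\bar k$, separably rationally connected varieties have a Zariski dense set of points (\cite{GHS}, \cite{dJS}). Between the two lie the global function fields, where one expects density as well. A finite extension of $k(t)$ has only finitely many points of bounded height on $X$. So one has to produce curves of unbounded degree on $X$ without enlarging the field of constants. The Lang--Weil argument of \cite{KS} does not do this, since the field it requires grows with the degree.

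We say that a geometrically integral variety $X$ over $k$ is \emph{potentially dense} if there is a finite extension $K$ of $k(t)$ such that $X(K)$ is Zariski dense in $X\times_k K$. Then the morphisms to $X$ from one curve, over one finite field, have dense total image.

Over number fields, the corresponding property is conjectured for all Fano varieties. J. Harris, F. Bogomolov and Yu. Tschinkel (\cite{HT}, \cite{BT1}) proved it for all smooth Fano threefolds with one exception, the double covers of $\P^3$ branched along a smooth sextic. Conic bundles over $\P^2$ with a discriminant of large degree are another classical case not reached by these methods (see the survey \cite{Ha}). Over global function fields there are recent results on 0-cycles \cite{TX}, and counting theorems for particular varieties such as quartic del Pezzo surfaces \cite{DLTT}. They do not apply to the density problem for these threefolds.

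In this note we settle the problem for these threefolds when they are defined over a finite field of large characteristic. A projective variety in characteristic 0 is called rationally connected if its desingularizations are.

\begin{thm}\label{thm:main}
Let $\mathcal X\to S$ be a projective morphism of schemes of finite type over $\Z$. Assume that each of its complex fibers is an integral, rationally connected threefold which is birational
\begin{itemize}
\item[(i)] to a normal projective variety $Y$ with $h^0(Y,-K_Y)\ge 3$, or
\item[(ii)] to a Mori fiber space with a base of positive dimension.
\end{itemize}
Then there is a number $p_0$ such that, for every finite field $k$ of characteristic $p\ge p_0$ and every $s\in S(k)$, the fiber $\mathcal X_s$ is geometrically integral and potentially dense.
\end{thm}

No condition is imposed on the singularities of $Y$. A complex Fano threefold with Gorenstein canonical singularities is rationally connected and has
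\begin{gather}
h^0(-K)=\tfrac12(-K)^3+3\ge 4 ,
\end{gather}
so it satisfies (i). By the classification of H. Tanaka and M. Asai \cite{Ta}, the smooth Fano threefolds of all characteristics are geometric fibers of one family of finite type over $\Z$. This gives

\begin{cor}\label{cor:fano}
There is an absolute constant $p_0$ such that every smooth Fano threefold over a finite field of characteristic $p\ge p_0$ is potentially dense. In particular this holds for every double cover of $\P^3$ branched along a smooth sextic.
\end{cor}

The last assertion does not use the classification. Next, a rationally connected threefold which does not satisfy (ii) is birational to a terminal $\Q$-factorial Fano threefold of Picard number 1. These form a bounded family \cite{Kaw}. Hence

\begin{cor}\label{cor:rc}
Let $X$ be a projective, geometrically rationally connected threefold over a number field. Then almost all reductions of $X$ are potentially dense, except possibly when $X$ is geometrically birational to a member of the bounded family of terminal $\Q$-factorial Fano threefolds of Picard number 1 with $h^0(-K)\le 2$.
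\end{cor}

The proof has an arithmetic half and a geometric half. The first one says that, for a variety defined over $k$, it is enough to have dense points on the generic member of a family of divisors parametrized by a curve \emph{of any genus}. The reason is the classical one for which constant curves are excluded from Mordell's conjecture in characteristic $p$ (\cite{Sa}, see also \cite{AV}). The second half finds such a curve of surfaces on our threefolds. It uses the minimal model program for a mobile anticanonical system as in V. Alexeev's work \cite{Al}, a Noether--Lefschetz argument as in K. Oguiso's work \cite{Og}, and the theorem of Bogomolov and Tschinkel on elliptic K3 surfaces \cite{BT2}. We have no control of the genus of this curve. That would be fatal over a number field, but here it does no harm.

The result falls short of the general conjecture. It concerns threefolds only, they must be defined over the field of constants, and $p_0$ is not computed. We return to this in Section \ref{sec:comments}.

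\section{Proof of theorem \ref{thm:main}}

Varieties are geometrically integral. A Zariski dense set of rational points stays dense after any field extension. Hence potential density depends only on $X\times_k\bar k$. It passes to products, and to the target of a dominant rational map.

\begin{lem}\label{lem:frob}
Let $f:V\to\Gamma$ be a dominant morphism from a variety to a curve over $k=\F_q$, with geometrically integral generic fiber $V_\eta$. Let $K$ be a finite extension of $k(\Gamma)$ such that $V_\eta(K)$ is dense in $V_\eta\times_{k(\Gamma)}K$. Then $V(K)$ is dense in $V_K=V\times_kK$.
\end{lem}

\begin{proof}
Let $F$ denote the $q$-th power Frobenius of $V$ and of $\Gamma$. These are finite $k$-morphisms commuting with $f$, and we extend them $K$-linearly to $V_K$ and $\Gamma_K$. The inclusion $k(\Gamma)\subset K$ is a point $\gamma\in\Gamma(K)$. A non-constant function $u\in k(\Gamma)$ takes the value $u^{q^a}\in K$ at $F^a(\gamma)$. So the points $F^a(\gamma)$, $a\ge0$, are pairwise distinct.

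Let $D\subset V_K$ be the fiber over $\gamma$. It equals $V_\eta\times_{k(\Gamma)}K$, so it lies in the closure $W$ of $V(K)$. Since $F$ maps $V(K)$ to itself, $W$ contains all the sets $F^a(D)$. They are closed, irreducible and of dimension $\dim V-1$. They are pairwise disjoint, as they lie over the points $F^a(\gamma)$. A proper closed subset of the irreducible scheme $V_K$ contains only finitely many irreducible closed subsets of codimension 1. Thus $W=V_K$.
\end{proof}

We shall apply the lemma to fibers whose density has a geometric cause which survives reduction. Call a smooth projective variety $Z$ over an algebraically closed field \emph{good} if
\begin{itemize}
\item[(a)] $Z$ is an abelian variety, possibly a point, or
\item[(b)] $Z$ is a surface with an automorphism $\tau$ and a smooth rational curve $O\subset Z$ such that the intersection numbers $(\tau^m(O)\cdot O)$, $m\ge 0$, are unbounded.
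\end{itemize}
Call a variety \emph{elementary} if it has a dominant morphism to a curve with good geometric generic fiber. In particular every curve is elementary.

\begin{lem}\label{lem:elem}
An elementary variety over a finite field is potentially dense.
\end{lem}

\begin{proof}
Let $\Gamma$ be the base curve and $Z$ be the geometric generic fiber, defined over $\Omega=\overline{k(\Gamma)}$. By Lemma \ref{lem:frob}, it suffices to find a dense subset of $Z(\Omega)$ which is rational over a finite extension $K$ of $k(\Gamma)$.

In case (a), $Z$ is isogenous to a product of simple abelian varieties. A nonzero abelian variety over an algebraically closed field which is not algebraic over a finite field has a point of infinite order (\cite{FJ}, Theorem 10.1). On a simple abelian variety, the multiples of such a point are dense. Take for $K$ a field of definition of the isogeny and of one such point on each factor.

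In case (b), take for $K$ a field of definition of $Z$, of $\tau$ and of an isomorphism $\P^1\cong O$. Infinitely many of the curves $\tau^m(O)$ are distinct, and each of them has infinitely many $K$-points.
\end{proof}

The geometric half of the proof is the following statement in characteristic 0.

\begin{prop}\label{prop:geom}
A complex rationally connected threefold which satisfies {\rm(i)} or {\rm(ii)} is rationally dominated by a finite product of elementary varieties.
\end{prop}

We need three lemmas on surfaces.

\begin{lem}\label{lem:surf}
Let $\Sigma$ be a smooth projective surface over a field isomorphic to $\C$. Assume that $\Sigma$ is birational to one of the following: a ruled surface over a curve of genus $\le1$; an abelian, bielliptic or Enriques surface; a K3 surface with a nontrivial line bundle of square 0. Then $\Sigma$ is rationally dominated by a good surface.
\end{lem}

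\begin{proof}
For an elliptic curve $E$ there are finite maps $E\times E\to E\times\P^1\to\P^1\times\P^1$. A bielliptic surface is a quotient of an abelian surface. An Enriques surface has a genus one pencil, so its K3 cover has a nontrivial line bundle of square 0. Thus we may assume that $\Sigma$ is a K3 surface with such a line bundle. It then has a genus one fibration over $\P^1$ (\cite{Hu}, Chapter 11).

We claim that $\Sigma$ is dominated by an elliptic surface over $\P^1$ with a zero section $O$ and a section $P$ of infinite order. If $\Sigma$ has Picard number 20, it has itself such a fibration. This is how it is proved in \cite{SI}, Theorem 5, that its automorphism group is infinite.

If the Picard number is $\le19$, we use \cite{BT2}, Theorem 1.8 (see also \cite{Ha}). It says that the fibration has a multisection $R$ which is a rational curve and is non-torsion. The latter means that, on a very general fiber, some difference of two points of $R$ has infinite order. Let $\delta$ be the degree of $R$ over the base. Pull the fibration back to the normalization $\P^1$ of $R$. It acquires a tautological section $O$. Let $P$ be the section defined by the class $R-\delta O$ on the generic fiber. If $P$ had finite order $N$, then $N\delta$ would kill all differences of points of $R$ on a general fiber. This proves the claim.

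Let $Z$ be the relatively minimal model of this elliptic surface. Translation by $P$ is an automorphism $\tau$ of $Z$. As $Z$ dominates a K3 surface, it is not a product $E\times\P^1$, so it has a singular fiber. The height pairing is then positive definite on the Mordell--Weil group modulo torsion, and $\langle Q,Q\rangle-2(Q\cdot O)$ is bounded as $Q$ runs over the sections (\cite{Sh}, Section 8). Hence $(\tau^m(O)\cdot O)$ grows like $m^2$.
\end{proof}

We shall use Lemma \ref{lem:surf} as follows. Let a complex threefold be fibered over a curve $\Gamma$, with geometric generic fiber as in the lemma; note that $\overline{\C(\Gamma)}\cong\C$. The good surface and the dominant map are defined over a finite extension of $\C(\Gamma)$. So the threefold is dominated by an elementary one.

\begin{lem}\label{lem:logcy}
Let $(\Sigma,\Delta)$ be a complex projective klt surface pair with $\Delta\ge0$ and $K_\Sigma+\Delta\equiv0$. Then either $\Sigma$ is birationally ruled over a curve of genus $\le1$, or $\Delta=0$ and a desingularization of $\Sigma$ has Kodaira dimension 0.
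\end{lem}

\begin{proof}
On the minimal resolution, the pull-back of $K_\Sigma+\Delta$ is $K+\Delta_1$, where $\Delta_1$ is effective with coefficients $<1$. If $\Delta_1=0$, we are in the second case. Otherwise the Kodaira dimension is $-\infty$. Leaving aside $\P^2$, the resolution maps birationally to a $\P^1$-bundle over a curve of some genus $g$. Let $\Delta_2\equiv-K$ be the image of $\Delta_1$ on this bundle.

If $\Delta_2$ is nef, then $8(1-g)=K^2\ge0$. If not, there is an irreducible curve $\sigma$ with $\Delta_2\cdot\sigma<0$. Then $\sigma^2<0$, so $\sigma$ is horizontal. Let $c<1$ be its coefficient in $\Delta_2$. One has
\begin{gather}
2p_a(\sigma)-2=(\sigma-\Delta_2)\cdot\sigma\le(1-c)\,\sigma^2<0 .
\end{gather}
Thus $\sigma$ is rational and $g=0$.
\end{proof}

\begin{lem}\label{lem:nl}
Let $\mathcal S\to T$ be a smooth projective family of K3 surfaces over a smooth connected complex algebraic surface. If the family is not isotrivial, there is a non-constant morphism from a curve $\Gamma$ to $T$ such that the geometric generic fiber of $\mathcal S\times_T\Gamma\to\Gamma$ has a nontrivial line bundle of square 0.
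\end{lem}

\begin{proof}
Over a small ball $U$ around a point $t_0\in T$, identify the lattices $H^2(\mathcal S_t,\Z)$ with a fixed lattice $\Lambda$. Let $\omega(t)\in\Lambda\otimes\C$ be a holomorphically varying generator of $H^{2,0}(\mathcal S_t)$. For $\lambda\in\Lambda\otimes\R$ put
\begin{gather}
\phi_\lambda(t)=(\lambda\cdot\omega(t)).
\end{gather}
The space $H^{1,1}(\mathcal S_{t_0},\R)$ has signature $(1,19)$, so it is spanned by its isotropic vectors. Suppose that $\phi_\lambda$ vanishes identically for all of them. Then $\omega(t)$ is an isotropic vector in the plane spanned by $\omega(t_0)$ and its conjugate. By continuity the period map is constant, and the family is isotrivial by the local Torelli theorem. Hence there is a real isotropic vector $\lambda_0$ such that $\phi_{\lambda_0}$ vanishes at $t_0$, but not identically.

As $\Lambda$ contains a hyperbolic plane, the rational isotropic vectors are dense in the real isotropic cone. Choose a disc through $t_0$ on which $\phi_{\lambda_0}$ is not identically zero. By Rouch\'e's theorem, $\phi_\lambda$ has a zero on this disc for every $\lambda$ close to $\lambda_0$. Take such a $\lambda$ rational, isotropic and nonzero. Since $U$ has dimension 2, the function $\phi_\lambda$ has uncountably many zeros. At each of them, a multiple of $\lambda$ is the class of a nontrivial line bundle of square 0.

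The relative Picard scheme of $\mathcal S/T$ is a countable union of schemes of finite type. So one of its irreducible components parametrizing nontrivial line bundles of square 0 has an image of positive dimension in $T$. Take for $\Gamma$ a curve in this component which is not contracted in $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
Assume first that the threefold has a birational model with a fibration over a base of dimension 1 or 2, whose general fiber is a rational surface, resp. a rational curve. This covers (ii). The base is rationally connected, hence rational. If it is a surface, we compose with a rational map to $\P^1$ whose generic fiber is a rational curve. By Tsen's theorem, we obtain in both cases a fibration over a curve with geometrically rational generic fiber. Lemma \ref{lem:surf} applies.

Now assume (i). Let $\mu:X\to Y$ be a desingularization on which the mobile part of $|-K_Y|$ becomes base point free. It defines a morphism $X\to\P^r$ with nondegenerate image and $r\ge2$. There are two cases.
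\begin{itemize}
\item[($\alpha$)] The image is a curve. The Stein factorization is then a morphism to $\P^1$, as $X$ is rationally connected. Let $M$ be a general fiber. The mobile part is $aM$ with $a\ge2$.
\item[($\beta$)] The image has dimension $\ge2$. Let $M$ be a general member of the mobile part, and put $a=1$. Here $\dim|M|\ge2$.
\end{itemize}
In both cases $M$ is smooth and connected, and $-\mu_*(K_X+aM)$ is linearly equivalent to an effective divisor. The sections of a divisor on $X$ inject into those of its direct image on $Y$. Therefore, for all $m>0$,
\begin{gather}\label{kappa}
h^0(X,m(K_X+M))\ \begin{cases}=0&\text{in case }(\alpha),\\ \le1&\text{in case }(\beta).\end{cases}
\end{gather}

Run the minimal model program for the plt pair $(X,M)$ (\cite{K+}, \cite{KM}). The divisor $M$ moves, so it is not contracted. We arrive at a plt pair $(X',M')$ with $M'$ birational to $M$. If $X'$ is a log Mori fiber space over a base of positive dimension, its general fiber is a rational curve or a log del Pezzo surface, and the first paragraph applies.

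Otherwise, either $-(K_{X'}+M')$ is ample, or $K_{X'}+M'$ is nef. In the latter case it is semiample by the log abundance theorem for threefolds \cite{KMM}. Then \eqref{kappa} shows that it is numerically trivial and that we are in case ($\beta$). By adjunction, $M'$ is normal and
\begin{gather}
(K_{X'}+M')|_{M'}=K_{M'}+\Delta ,
\end{gather}
with $\Delta\ge0$ and $(M',\Delta)$ klt. In the ample case, we add to $\Delta$ a general effective $\Q$-divisor which is $\Q$-linearly equivalent to $-(K_{M'}+\Delta)$; the pair stays klt and $\Delta$ becomes nonzero. By Lemma \ref{lem:logcy}, either $M$ is birationally ruled over a curve of genus $\le1$, or $M$ has Kodaira dimension 0 and we are in case ($\beta$).

The Kodaira dimension, the irregularity and the geometric genus are constant in smooth families of surfaces. So the geometric generic member of a general pencil in $|M|$ is of the same type as $M$. Lemma \ref{lem:surf} concludes the proof, unless $M$ is birational to a K3 surface.

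In this last case, choose a general net in $|M|$. There is a smooth connected surface $T$, quasi-finite over the net, over which the minimal models of the members form a smooth projective family $\mathcal S\to T$. After shrinking $T$, the rational map $\mathcal S\dashrightarrow X$ sends every fiber birationally onto the corresponding member. So $\mathcal S\times_T\Gamma$ dominates $X$ for every non-constant morphism from a curve $\Gamma$ to $T$.

If the family is not isotrivial, we apply Lemma \ref{lem:nl} and then Lemma \ref{lem:surf}. If it is isotrivial, then $X$ is dominated by $\Sigma\times\Gamma$ for a complex projective K3 surface $\Sigma$ and a curve $\Gamma$. By the theorem of Bogomolov and Mumford, $\Sigma$ is swept out by a one-parameter family of curves of geometric genus 1 (\cite{MM}, Appendix; \cite{Hu}, Chapter 13). So $\Sigma$ is dominated by an elementary surface, and $X$ by the product of this surface with $\Gamma$.
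\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By noetherian induction, it suffices to prove the theorem over a non-empty open subset of $S$, for $S$ integral and affine. If the function field of $S$ has positive characteristic, we take $p_0$ larger than this characteristic. Otherwise we embed the function field in $\C$. Proposition \ref{prop:geom} gives complex elementary varieties $V_i\to\Gamma_i$ and a dominant rational map $\prod_iV_i\dashrightarrow\mathcal X_\C$.

Replace each $\Gamma_i$ by an open subset of a finite cover, so that the structure in (a) or (b) is defined over $\Gamma_i$. All these data descend to a finitely generated subring $A\subset\C$ containing the coordinate ring of $S$. After inverting an element of $A$, we may assume the following.
\begin{itemize}
\item[(1)] $\Gamma_i\to\Spec A$ is a smooth curve with geometrically integral fibers, and $V_i\to\Gamma_i$ is smooth and projective with geometrically integral fibers.
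\item[(2)] Either $V_i\to\Gamma_i$ is an abelian scheme, or it is a family of surfaces with a $\Gamma_i$-automorphism $\tau$ and a closed subscheme $O\cong\P^1\times\Gamma_i$ which satisfy (b) on the geometric generic fiber.
\item[(3)] The fibers of $\mathcal X_A\to\Spec A$ are geometrically integral, and the map $\prod_iV_i\dashrightarrow\mathcal X_A$ induces a dominant rational map on each fiber over $\Spec A$.
\end{itemize}
Intersection numbers of line bundles are locally constant in a flat projective family. Hence, for each $m$, the number $(\tau^m(O)\cdot O)$ is the same on all fibers of $V_i\to\Gamma_i$, and (b) holds on all geometric fibers. Thus the fiber of $V_i$ over any closed point of $\Spec A$ is an elementary variety over a finite field. By Lemma \ref{lem:elem} and (3), the corresponding fiber of $\mathcal X_A$ is potentially dense.

Finally, the image of $\Spec A\to S$ contains a non-empty open subset. A point of this subset with values in a finite field lifts to $\Spec A$ over a finite extension. Potential density does not depend on such an extension, so the theorem follows.
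\end{proof}

\section{Comments}\label{sec:comments}

Esnault's theorem produces a point over the given field. Theorem \ref{thm:main} produces a dense set of points, but only over the function field of a curve which depends on $X$ and may have large genus. We do not know whether one can take $K=k'(t)$ with $k'$ finite. For a general sextic double solid, this asks whether the rational curves defined over one finite field are dense.

The assumption that $X$ is defined over $k$ enters only in Lemma \ref{lem:frob}, through the Frobenius endomorphism. For a non-isotrivial threefold over a global function field there is no such endomorphism, and the argument stops at the same place as over a number field: the curve $\Gamma$ need not have infinitely many points. One should also keep in mind that every curve over $k$ is potentially dense in our sense. So the property is less restrictive here than in characteristic 0, and Corollary \ref{cor:fano} has no direct consequence for sextic double solids over number fields.

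The bound $3$ in (i) is what Lemma \ref{lem:nl} requires. One parameter is spent on making the K3 surfaces elliptic, and one is needed to sweep out the threefold. With a mere pencil of K3 surfaces, one would need potential density for a non-isotrivial K3 surface over $k(t)$, possibly of Picard number 1. The method gives nothing for the remaining threefolds of Corollary \ref{cor:rc} in general, nor for a general quintic fourfold.

\renewcommand\refname{References}
\end{document}
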